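# Degrees of Freedom of Two-Cell MIMO Cellular Networks: A Short Proof for Uplink and Downlink

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper gives a short, self-contained proof of the theorem of Sridharan and Yu on the spatially normalized degrees of freedom (sDoF) of two-cell multiple-input multiple-output (MIMO) networks with two or three users per cell. The proof covers all antenna configurations, both uplink and downlink, and both constant and time-varying channels. Each outer bound follows from the rank of one block matrix of cross channels. In the uplink the matrix is applied to the users' codewords. In the downlink its transpose is applied to the base station's codeword and, for one bound, to a conditionally independent copy of that codeword. No genie signals have to be designed, and the ratio of antenna numbers is not split into ranges. For achievability, switching off antennas reduces every network to one of five types, each of which has an immediate alignment scheme.

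## I. Introduction

The degrees of freedom (DoF) of a cellular network measure how many data streams survive inter-cell interference at high signal-to-noise ratio. This paper considers two cells with $K$ users each, $M$ antennas per user and $N$ antennas per base station (BS). For $K\in\{2,3\}$, Sridharan and Yu [1] show that the sDoF is a piecewise-linear function of $M$ and $N$ and is attained by linear beamforming. Our purpose is to prove their theorem by a simpler argument.

### A. Literature Review

*1) Outer Bounds:* The converse in [1] combines cooperation bounds with a bound for $X$-networks from [2]. These leave a gap for $K=3$ and $5/9<M/N<3/4$. The gap is closed by four further arguments, one for each direction and each of two subranges, which use changes of basis and ten genie signals in the style of [3]. Liu and Yang [4] treat these networks, and many larger ones, through a recursively constructed genie tree. Wang, Sun and Jafar [5] develop genie chains, along with rules for manipulating the entropies of noisy signals. Yuan, Sun and Jafar [6] bound the DoF of interference channels by replicating users and computing the rank of the resulting channel matrix.

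*2) Linear Beamforming:* Achievability in [1] is based on packing ratios and distinguishes sixteen intervals of $M/N$. Six of them mix two kinds of beamformers, whose joint independence must then be ensured. For the three-user interference channel, Wang, Gou and Jafar [3] observe that the inner bounds rest on the configurations that have no redundant antennas. Related decompositions of subspaces appear in recent work on linear computation [7], [8].

### B. Main Contributions

The theorem is that of [1], and the contribution here is its proof. We use only linear algebra and textbook properties of entropy.

*Outer bound:* Fano's inequality leaves a single question: how much entropy must the interference have? One lemma answers this for every bound and every $(M,N)$. Its uplink half is a replication argument in the spirit of [6]. Its downlink half uses the transpose of the same matrix, together with the copy construction of Zhang and Yeung [9]. This step replaces the downlink genie arguments, and to our knowledge it has not been applied to this problem before. The entropy rules in Lemma 1 are standard and close to those in [5].

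*Achievability:* Following the observation in [3], we design beamformers only for networks without redundant antennas, and we read this reduction directly from the outer bound. The alignment patterns are those of [1], but they never need to be mixed.

### C. Paper Organization

Section II describes the model and Section III states the results. Section IV proves the outer bound and Section V proves achievability. The Appendix deals with the rare ill-conditioned slots of a time-varying channel.

### D. Notation

Bold lower-case and upper-case letters denote vectors and matrices, and calligraphic letters denote sets and subspaces. The transpose, conjugate transpose and pseudo-inverse of $\mathbf A$ are $\mathbf A^T$, $\mathbf A^H$ and $\mathbf A^\dagger$. We write $(a)^+=\max(a,0)$. Logarithms are to base two.

## II. System Model

Let $\mathbf H_{(jl,i)}$ be the $N\times M$ channel between user $l$ of cell $j$ and BS $i$. In each time slot, the uplink and downlink outputs are, respectively,

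$$
\mathbf y_i=\sum_{j=1}^2\sum_{l=1}^K\mathbf H_{(jl,i)}\mathbf x_{jl}+\mathbf z_i,
\qquad
\mathbf y_{jl}=\sum_{i=1}^2\mathbf H_{(jl,i)}^T\mathbf x_i+\mathbf z_{jl}.
$$

The noises are independent and $\mathcal{CN}(\mathbf 0,\mathbf I)$, and every codeword of length $n$ has energy at most $n\rho$. The channels are generic: the coefficients of a slot have a joint density and finite second moments. They are either drawn once and held constant, in which case the results hold almost surely, or drawn independently in every slot. All nodes know all channels.

User $(j,l)$ is associated with an independent message $w_{jl}$ of rate $R_{jl}$. We write $w_j$ for all the messages of cell $j$ and $R_j=\sum_l R_{jl}$. With $C_\Sigma(\rho)$ denoting the sum capacity, define

$$
\mathrm{DoF}(M,N)=\limsup_{\rho\to\infty}\frac{C_\Sigma(\rho)}{2K\log\rho},
\qquad
\mathrm{sDoF}(M,N)=\sup_{\sigma\in\mathbb Z^+}\frac{\mathrm{DoF}(\sigma M,\sigma N)}{\sigma}.
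$$

Our schemes give all users equal DoF, so the results also hold for the symmetric DoF.

By symmetry, it is enough to study the cross channels at BS 1. We abbreviate $\mathbf H_k=\mathbf H_{(2k,1)}$ and let $\mathcal U_k\subseteq\mathbb C^N$ be the column span of $\mathbf H_k$. Generic matrices have full rank. Hence, for any subspace $\mathcal E$ determined by the other channel matrices, almost surely

$$
\dim(\mathcal U_k\cap\mathcal E)=\big(\min(M,N)+\dim\mathcal E-N\big)^+. \tag{1}
$$

## III. Main Results

Define

$$
\mathcal P_2=\{(0,1),(1,2),(1,1),(1,0)\},\qquad
\mathcal P_3=\{(0,1),(1,3),(1,2),(2,3),(1,1),(1,0)\},
$$

and

$$
D_K(M,N)=\min_{(p,q)\in\mathcal P_K}\frac{\max(pN,qM)}{Kp+q}. \tag{2}
$$

This is the function $D_{(2,K)}$ of [1, Sec. IV-A]. The pairs $(0,1)$ and $(1,0)$ give the terms $M$ and $N/K$. The displayed formula in [1] prints their per-cell values $KM$ and $N$, but the per-user values are the ones established there.

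**Theorem 1.** *For $K\in\{2,3\}$ and all $M,N\ge1$, both uplink and downlink satisfy $\mathrm{DoF}(M,N)\le D_K(M,N)$.*

**Theorem 2.** *For $K\in\{2,3\}$ and all $M,N\ge1$, both uplink and downlink satisfy*

$$
\mathrm{sDoF}(M,N)=D_K(M,N).
$$

*The value is attained by linear beamforming with a finite spatial extension and no symbol extension.*

Since $D_K(\sigma M,\sigma N)=\sigma D_K(M,N)$, Theorem 1 supplies the converse part of Theorem 2.

## IV. Outer Bound on the DoF

### A. Entropy of Noisy Signals

A *signal* $\mathbf x$ is a random sequence of $n$ vectors with $\mathbb E\|\mathbf x\|^2=O(n\rho)$. Matrices act on signals slot by slot and may vary between slots. For independent standard Gaussian noise $\mathbf z$, put

$$
J(\mathbf x)=I(\mathbf x;\mathbf x+\mathbf z)=h(\mathbf x+\mathbf z)-h(\mathbf z)\ge0 .
$$

A list of signals is treated as one stacked signal. Let $\Lambda=n\log\rho$. We write $u\lesssim v$ for $u\le v+O(n)$, where the constant depends on neither $\rho\ge1$ nor the code.

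**Lemma 1.** *Signals have the following properties.*

- *(a) $J(\mathbf x,\mathbf x')=J(\mathbf x)+J(\mathbf x')-I(\mathbf x+\mathbf z;\mathbf x'+\mathbf z')$, where $\mathbf z,\mathbf z'$ are independent noises. Thus $J$ is subadditive, and it is additive on independent signals.*
- *(b) If $\mathbf x$ and $\mathbf x'$ are independent, then $J(\mathbf x)\le J(\mathbf x+\mathbf x')$.*
- *(c) If $\mathbf x$ has $a$ components per slot, then $J(\mathbf x)\le an\log(1+\mathbb E\|\mathbf x\|^2/n)\lesssim a\Lambda$.*
- *(d) If $\mathbf A$ is uniformly bounded, then $J(\mathbf A\mathbf x)\lesssim J(\mathbf x)$.*
- *(e) If $\mathbf A$ has nullity $k$ in every slot, and $\mathbf A$ and $\mathbf A^\dagger$ are uniformly bounded, then $J(\mathbf x)\lesssim J(\mathbf A\mathbf x)+k\Lambda$.*

*Proof:* Part (a) is the chain rule, (b) follows by conditioning on $\mathbf x'$, and (c) is the Gaussian maximum-entropy bound. For (d),

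$$
J(\mathbf A\mathbf x)-J(\mathbf x)\le I(\mathbf x;\mathbf A\mathbf x+\mathbf z'\mid\mathbf x+\mathbf z)\le h(\mathbf z'-\mathbf A\mathbf z)-h(\mathbf z')=O(n).
$$

For (e), let the columns of $\mathbf Q$ be an orthonormal basis of $\ker\mathbf A$. Then $\mathbf x=\mathbf A^\dagger(\mathbf A\mathbf x)+\mathbf Q(\mathbf Q^H\mathbf x)$. By (d), (a) and (c), $J(\mathbf x)\lesssim J(\mathbf A\mathbf x,\mathbf Q^H\mathbf x)\lesssim J(\mathbf A\mathbf x)+k\Lambda$. ∎

### B. Entropy of the Interference

For $(p,q)\in\mathcal P_K$ with $p,q\ge1$, define the $pN\times qM$ matrix $\mathbf B_{p,q}$ by

$$
\mathbf B_{1,q}=\begin{bmatrix}\mathbf H_1&\cdots&\mathbf H_q\end{bmatrix},
\qquad
\mathbf B_{2,3}=\begin{bmatrix}\mathbf H_1&\mathbf H_2&\mathbf 0\\ \mathbf 0&\mathbf H_2&\mathbf H_3\end{bmatrix}.
$$

These matrices appear in [1] as alignment equations. Here they give the converse.

**Lemma 2.** *Almost surely $\mathbf B_{p,q}$ has full rank. Hence it has nullity $(qM-pN)^+$, and its transpose has nullity $(pN-qM)^+$.*

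*Proof:* The matrix $\mathbf B_{1,q}$ is generic. The kernel of $\mathbf B_{2,3}$ consists of the triples with $\mathbf H_1\mathbf v_1=-\mathbf H_2\mathbf v_2=\mathbf H_3\mathbf v_3$. With $m=\min(M,N)$, two applications of (1) give its dimension as

$$
\sum_{k=1}^3\dim\ker\mathbf H_k+\dim(\mathcal U_1\cap\mathcal U_2\cap\mathcal U_3)=3(M-m)+(3m-2N)^+=(3M-2N)^+. \qquad\blacksquare
$$

Call a slot *$c$-regular* if its channel coefficients have magnitude at most $c$ and, under every relabeling of cells and users, each $\mathbf B_{p,q}$ has full rank with $\|\mathbf B_{p,q}^\dagger\|\le c$. In the rest of this section we fix a channel sequence whose slots are all $c$-regular. By Lemma 2, a constant channel is almost surely of this kind for some $c$. The Appendix removes the restriction for time-varying channels.

**Lemma 3.** *Let $(p,q)\in\mathcal P_K$. Independent signals $\mathbf u_1,\dots,\mathbf u_K$, with $M$ components per slot, satisfy*

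$$
\sum_{k=1}^qJ(\mathbf u_k)\lesssim p\,J\Big(\sum_{k=1}^K\mathbf H_k\mathbf u_k\Big)+(qM-pN)^+\Lambda. \tag{3}
$$

*Any signal $\mathbf x$ with $N$ components per slot satisfies*

$$
p\,J(\mathbf x)\lesssim\sum_{k=1}^qJ(\mathbf H_k^T\mathbf x)+(pN-qM)^+\Lambda. \tag{4}
$$

*Proof:* For $(0,1)$ and $(1,0)$, both claims follow from Lemma 1(c) and $J\ge0$. Assume now that $p,q\ge1$.

To prove (3), let $\mathbf u=(\mathbf u_1,\dots,\mathbf u_q)$ and $\mathbf s=\sum_{k=1}^K\mathbf H_k\mathbf u_k$. By Lemma 1(a) and (e),

$$
\sum_{k=1}^qJ(\mathbf u_k)=J(\mathbf u)\lesssim J(\mathbf B_{p,q}\mathbf u)+(qM-pN)^+\Lambda .
$$

Each of the $p$ blocks of $\mathbf B_{p,q}\mathbf u$ is a sum of some of the independent terms of $\mathbf s$. So $J(\mathbf B_{p,q}\mathbf u)\le pJ(\mathbf s)$ by Lemma 1(a) and (b).

For $p=1$, inequality (4) is Lemma 1(e) for $\mathbf B_{1,q}^T$, followed by subadditivity.

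For $(p,q)=(2,3)$, let $\mathbf y=\mathbf H_2^T\mathbf x+\mathbf z$. Draw $\mathbf x'$ from the conditional law of $\mathbf x$ given $\mathbf y$, so that $\mathbf x-\mathbf y-\mathbf x'$ is a Markov chain and $(\mathbf x',\mathbf y)$ has the same law as $(\mathbf x,\mathbf y)$. By Lemma 1(a) and data processing,

$$
J(\mathbf x,-\mathbf x')\ge2J(\mathbf x)-I(\mathbf x;\mathbf y)=2J(\mathbf x)-J(\mathbf H_2^T\mathbf x). \tag{5}
$$

Now apply the transposed matrix:

$$
\mathbf B_{2,3}^T\begin{bmatrix}\mathbf x\\-\mathbf x'\end{bmatrix}
=\big(\mathbf H_1^T\mathbf x,\ \ \mathbf H_2^T(\mathbf x-\mathbf x'),\ \ -\mathbf H_3^T\mathbf x'\big).
$$

The middle block equals $(\mathbf y-\mathbf H_2^T\mathbf x')-(\mathbf y-\mathbf H_2^T\mathbf x)$, a difference of two vectors that are each distributed as $\mathbf z$. Its mean energy is therefore at most $4nM$, and by Lemma 1(c) it contributes only $O(n)$. Since $\mathbf x'$ has the law of $\mathbf x$, Lemma 1(e) and (a) give

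$$
J(\mathbf x,-\mathbf x')\lesssim J(\mathbf H_1^T\mathbf x)+J(\mathbf H_3^T\mathbf x)+(2N-3M)^+\Lambda. \tag{6}
$$

Together, (5) and (6) give (4). ∎

### C. Proof of Theorem 1

Consider a sequence of reliable codes, with $n$ large. In the uplink, let $\mathbf s=\sum_k\mathbf H_k\mathbf x_{2k}$ be the interference at BS 1. Fano's inequality and Lemma 1(c) and (d) give

$$
\begin{aligned}
nR_1&\lesssim I(w_1;\mathbf y_1)=h(\mathbf y_1)-h(\mathbf s+\mathbf z_1)\lesssim N\Lambda-J(\mathbf s),\\
nR_{2k}&\lesssim I(w_{2k};\mathbf y_2\mid\text{all other messages})=J(\mathbf H_{(2k,2)}\mathbf x_{2k})\lesssim J(\mathbf x_{2k}).
\end{aligned}\tag{7}
$$

In the downlink, they give

$$
\begin{aligned}
nR_1&\lesssim I(w_1;\mathbf y_{11},\dots,\mathbf y_{1K}\mid w_2)\lesssim J(\mathbf x_1),\\
nR_{2k}&\lesssim I(w_2;\mathbf y_{2k})=h(\mathbf y_{2k})-h(\mathbf H_k^T\mathbf x_1+\mathbf z_{2k})\lesssim M\Lambda-J(\mathbf H_k^T\mathbf x_1).
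\end{aligned}\tag{8}
$$

In either case, add $p$ times the first line to the second line for $k=1,\dots,q$. The $J$ terms cancel by (3) in the uplink and by (4) in the downlink. Since $pN+(qM-pN)^+$ and $qM+(pN-qM)^+$ both equal $\max(pN,qM)$, we obtain

$$
pR_1+\sum_{k=1}^qR_{2k}\le\max(pN,qM)\log\rho+O(1). \tag{9}
$$

Sum (9) over the $K$ cyclic relabelings of the users and the two orderings of the cells. This gives

$$
(Kp+q)(R_1+R_2)\le2K\max(pN,qM)\log\rho+O(1)
$$

for every $(p,q)\in\mathcal P_K$, which proves the theorem. ∎

## V. Linear Beamforming: Achievability of the Optimal sDoF

### A. Reduction to Corner Networks

Let $d=D_K(M,N)$. By (2), each $(p,q)\in\mathcal P_K$ satisfies

$$
M\ge\alpha d\quad\text{or}\quad N\ge\beta d,\qquad\text{where }\alpha=\frac{Kp+q}{q},\quad\beta=\frac{Kp+q}{p}.
$$

In the order in which $\mathcal P_K$ is listed, the values of $(\alpha,\beta)$ are

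$$
\begin{aligned}
K=2:&\quad(1,\infty),\ (2,4),\ (3,3),\ (\infty,2),\\
K=3:&\quad(1,\infty),\ (2,6),\ (\tfrac52,5),\ (3,\tfrac92),\ (4,4),\ (\infty,3).
\end{aligned}
$$

The inequality $M\ge\alpha d$ holds for the first entry and fails for the last. So it holds for some entry and fails for the next, and that next entry must satisfy $N\ge\beta d$. Pairing each $\alpha$ with the following $\beta$, we find

$$
M\ge\frac d{d_0}M_0,\qquad N\ge\frac d{d_0}N_0
$$

for one of the following *corners* $(M_0,N_0,d_0)$:

$$
\begin{aligned}
K=2:&\quad(1,4,1),\ (2,3,1),\ (3,2,1),\\
K=3:&\quad(1,6,1),\ (2,5,1),\ (5,9,2),\ (3,4,1),\ (4,3,1).
\end{aligned}
$$

As $d$ is rational, we can choose $\sigma$ so that $t=\sigma d/d_0$ is an integer. Switching off antennas turns the $(\sigma M,\sigma N)$ network into a generic $(tM_0,tN_0)$ network. It remains to deliver $td_0=\sigma d$ streams per user in that network.

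### B. Aligning Interference at the Corners

**Lemma 4.** *Let $(M,N,d)=t\,(M_0,N_0,d_0)$ for a corner and a positive integer $t$. Almost surely there are $d$-dimensional subspaces $\mathcal V_1,\dots,\mathcal V_K\subseteq\mathbb C^M$, depending only on $\mathbf H_1,\dots,\mathbf H_K$, such that*

$$
\dim(\mathbf H_1\mathcal V_1+\dots+\mathbf H_K\mathcal V_K)\le N-Kd .
$$

*Proof:* There are five types of corner. In all but the second, $M<N$ and each $\mathbf H_k$ is injective.

*Case i: $(1,2K,1)$.* Take $\mathcal V_k=\mathbb C^M$. The interference occupies at most $Kt$ dimensions.

*Case ii: $(K+1,K,1)$.* Take $\mathcal V_k=\ker\mathbf H_k$. There is no interference.

*Case iii: $(K,K+1,1)$.* Each $\mathcal U_k$ has codimension $t$, so $\bigcap_k\mathcal U_k$ contains a $t$-dimensional subspace. Let $\mathcal V_k$ be its preimage under $\mathbf H_k$. The interference occupies $t$ dimensions.

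*Case iv: $(2,5,1)$ with $K=3$.* The kernel of $\mathbf B_{1,3}$ has dimension $t$. Let $\mathcal V_k$ be its projection onto the $k$th block. This projection is injective, because any two of the channel matrices together have $4t$ independent columns. Since $\mathbf H_3\mathcal V_3\subseteq\mathbf H_1\mathcal V_1+\mathbf H_2\mathcal V_2$, the interference occupies at most $2t$ dimensions.

*Case v: $(5,9,2)$ with $K=3$.* By (1), the three pairwise intersections of the $\mathcal U_k$ have dimension $t$, and the triple intersection is zero. The two pairwise intersections involving $\mathcal U_k$ therefore span $2t$ dimensions. Let $\mathcal V_k$ be the preimage of this span under $\mathbf H_k$. All interference lies in the sum of the three pairwise intersections, which has dimension at most $3t$.

In each case the stated dimension equals $N-Kd$. ∎

### C. Proof of Theorem 2

The last step is the usual one [1], [10]. Apply Lemma 4 to both cells in every slot, and let the columns of $\mathbf V_{jl}$ be a basis of the subspace assigned to user $(j,l)$.

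These beamformers depend only on cross channels. Given the cross channels, the $N\times Kd$ matrix

$$
\begin{bmatrix}\mathbf H_{(i1,i)}\mathbf V_{i1}&\cdots&\mathbf H_{(iK,i)}\mathbf V_{iK}\end{bmatrix}
$$

of desired directions at BS $i$ therefore has a density. The interference has dimension at most $N-Kd$, so these columns are almost surely independent modulo the interference. Hence there are $N\times d$ matrices $\mathbf U_{ik}$ with

$$
\mathbf U_{ik}^T\mathbf H_{(jl,i)}\mathbf V_{jl}=
\begin{cases}\mathbf I,&(j,l)=(i,k),\\ \mathbf 0,&\text{otherwise.}\end{cases}\tag{10}
$$

This gives every uplink user $d$ interference-free streams. The transpose of (10) gives the same in the downlink, with $\mathbf U_{ik}$ as precoders and $\mathbf V_{jl}^T$ as receive filters.

Normalize the beamformers and give each stream a fixed fraction of the power. Each stream then sees a scalar Gaussian channel with almost surely nonzero gain, and so carries one DoF. For time-varying gains, this follows from Fatou's lemma. With Section V-A and Theorem 1, the proof is complete. ∎

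### D. Extending the Argument to Larger Networks

The same steps recover the partial result of [1, Sec. IV-B] for more users per cell.

**Corollary 1.** *In a two-cell network with any $K\ge2$,*

$$
\mathrm{sDoF}(M,N)=
\begin{cases}
\min\big(M,\ \max(\frac N{2K},\frac M2),\ \frac N{2K-1}\big),&\frac MN\le\frac1{K-1},\\[4pt]
\min\big(\frac{\max(M,N)}{K+1},\ \frac NK\big),&\frac MN\ge\frac K{K+1}.
\end{cases}
$$

*Proof:* Section IV applies unchanged to the pairs $(0,1)$, $(1,K)$, $(1,K-1)$, $(1,1)$ and $(1,0)$, which give the outer bounds. Cases i–iii hold for every $K$. With $\mathbf B_{1,K}$ in place of $\mathbf B_{1,3}$, Case iv gives the corner $(2,2K-1,1)$. Each of these four corners achieves $\min(M/M_0,N/N_0)$. The better of Cases i and iv equals the first expression, and the better of Cases ii and iii equals the second, on their respective ranges. ∎

## VI. Conclusion

The sDoF of the two-cell network with two or three users per cell follows from one lemma on the entropy of interference and five elementary alignments. The outer bounds for uplink and downlink agree because they come from a matrix and its transpose, which have the same rank. The inner bound meets them because any network, after spatial extension, contains a corner network that already achieves the outer bound.

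## Appendix: The Outer Bound for Time-Varying Channels

Call a slot *bad* if it is not $c$-regular, and let $\epsilon$ be the probability of this event. By Lemma 2, $\epsilon\to0$ as $c\to\infty$.

Fix the channel sequence, and suppose it has $b$ bad slots. Each mutual information in (7) and (8) has the form $I(w;\mathbf y\mid w')$, where $\mathbf y$ has at most $a=\max(N,KM)$ components per slot. Splitting $\mathbf y$ into its regular and bad slots gives

$$
I(w;\mathbf y\mid w')\le I(w;\mathbf y_{\rm reg}\mid w')+h(\mathbf y_{\rm bad})-h(\mathbf z_{\rm bad}). \tag{11}
$$

The first term on the right is the mutual information obtained when, in every bad slot, the inputs are set to zero and the channel is replaced by a fixed $c$-regular one. The upper bounds on mutual information in Section IV do not use decodability. So the weighted sum of these first terms is at most $\max(pN,qM)\Lambda+O(n)$, with a constant that is uniform over channel sequences.

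For the remainder, let $g(\tau)$ be the sum of the squared magnitudes of the channel coefficients in slot $\tau$. Let $e(\tau)$ be the total mean transmit energy in that slot, so that $\sum_\tau e(\tau)\le2Kn\rho$. The remainder vanishes if $b=0$. Otherwise, the maximum-entropy bound and Jensen's inequality give

$$
\begin{aligned}
h(\mathbf y_{\rm bad})-h(\mathbf z_{\rm bad})
&\le a\sum_{\tau\text{ bad}}\log\big(1+g(\tau)e(\tau)\big)\\
&\le a\sum_{\tau=1}^n\log\big(1+g(\tau)\big)+ab\log\Big(1+\frac{2Kn\rho}{b}\Big)\\
&\le a\sum_{\tau=1}^n\log\big(1+g(\tau)\big)+ab\log(1+2K\rho)+an,
\end{aligned}
$$

where the last step uses $b\log(n/b)\le n$. Since $\mathbb E\,b=\epsilon n$ and $\mathbb E\,g(\tau)<\infty$, the average of this bound over the channels is at most $a\epsilon\Lambda+O(n)$.

Now apply Fano's inequality with the mutual informations conditioned on the channels. It yields (9) with $\max(pN,qM)+(p+q)a\epsilon$ in place of $\max(pN,qM)$. Letting $\rho\to\infty$ and then $c\to\infty$ proves Theorem 1 for time-varying channels. ∎
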